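\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fp}{\operatorname{f.p.}\!}

\begin{document}
\title{Conjugate conductivity equations in a disk via Taylor's formula and Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs of results of Chaabi, Rigat and Wielonsky on the conductivity equation with conductivity $x^{\alpha}$ in a disk of the right half-plane. Their integral representation for even $\alpha$, first derived from a Riemann--Hilbert problem, is shown to be Taylor's formula in the variable $x^{2}$. The same argument applies to odd $\alpha$, where their formula needs a correction when $\alpha<0$. We also show that a M\"obius map turns the global relation into a convolution equation whose kernel has positive Fourier coefficients. This recovers the Neumann data from the Dirichlet data for even $\alpha$, and in fact for every real $\alpha$.
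\end{abstract}

\noindent{\bf MSC:} 35J25, 35C15, 35Q05

\section{Introduction and main results}
For the conductivity $\sigma(x,y)=x^{p}$, the conjugate equations $\operatorname{div}(\sigma\nabla u)=0$ and $\operatorname{div}(\sigma^{-1}\nabla v)=0$ are the cases $\alpha=\pm p$ of
\begin{equation}\tag{$E_{\alpha}$}
\Delta u+\frac{\alpha}{x}\,\partial_{x}u=0,\qquad \alpha\in\R.
\end{equation}
We study real-valued solutions of $(E_{\alpha})$ in the disk $\DD_{a}=\{|z-a|<1\}$, where $a>1$ and $z=x+iy$. The boundary circle $\CC_{a}$ is oriented counter-clockwise, $ds$ is its length element, and $u_{t}$, $u_{n}$ are the tangential and outer normal derivatives of $u$. A solution which is continuous on $\overline{\DD}_{a}$ and has smooth boundary values belongs to $C^{\infty}(\overline{\DD}_{a})$, by elliptic regularity \cite[Theorem 6.19]{GT}. We call it a smooth solution.

Equation $(E_{\alpha})$ is the equation of Weinstein's generalized axially symmetric potentials \cite{W1}. Two classical principles, see \cite{W1,W2}, connect different values of $\alpha$. If $u$ solves $(E_{\alpha})$, then
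\begin{equation}\label{princ}
Du:=\frac{1}{2x}\,\partial_{x}u\ \text{ solves }(E_{\alpha+2}),\qquad x^{\alpha-1}u\ \text{ solves }(E_{2-\alpha}).
\end{equation}
Lenells and Fokas \cite{LF} applied the unified transform method to $(E_{1})$ outside a segment. Chaabi, Rigat and Wielonsky \cite{CRW} applied it in $\DD_{a}$ for integer $\alpha$. Their results are expressed with a parameter $k\in\C$, the polynomial
$$P(z,k)=(k-z)(k+\bar z)=(k-iy)^{2}-x^{2},$$
and the differential form
\begin{equation}\label{defW}
W_{\alpha}[u](z,k)=P(z,k)^{\alpha/2-1}\big((k+\bar z)u_{z}\,dz+(k-z)u_{\bar z}\,d\bar z\big).
\end{equation}
Along $\CC_{a}$ this form equals $P^{\alpha/2-1}((k-iy)u_{t}+ixu_{n})\,ds$, so it depends only on the boundary data. In \cite{CRW}, representations of $u$ are obtained from singular Riemann--Hilbert problems, in the plane for even $\alpha$ and on a two-sheeted surface for odd $\alpha$. The passage from $u_{t}$ to $u_{n}$ is made, for even $\alpha$, through a singular differential equation and a combinatorial study of its power series solutions. Our purpose is to give proofs that need none of these tools.

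For $z=x+iy\in\DD_{a}$, let $z_{r}=x_{r}+iy$ be the point of $\CC_{a}$ with $x_{r}>x$. We write $\N=\{0,1,\ldots\}$. The first result is \cite[Theorem 1.1]{CRW}, with a closed form for the term $a_{r}$.

\begin{theorem}\label{even}
Let $\alpha=-2m$, $m\in\N$, let $u$ be a smooth solution of $(E_{\alpha})$, and put
$$J(k)=-\int_{\CC_{a}}W_{\alpha}[u](z',k),\qquad k\in\DD_{a}.$$
Then, for every $z\in\DD_{a}$,
\begin{equation}\label{rep-even}
u(z)=-\frac1\pi\Im\int_{(z,z_{r})}P(z,k)^{m}J(k)\,dk+2\Re(a_{r})+u(z_{r}),
\end{equation}
where the integral is over the segment from $z$ to $z_{r}$, and
\begin{equation}\label{ar}
a_{r}=\frac12\sum_{j=1}^{m}\frac{D^{j}u(z_{r})}{j!}\,(x^{2}-x_{r}^{2})^{j}.
\end{equation}
The recursion (\ref{rec}) below gives $a_{r}$ explicitly from the tangential derivatives of $u_{t}$ and $u_{n}$ at $z_{r}$ of order at most $m-1$.
\end{theorem}

For odd $\alpha$ we need the square root $\lambda=\sqrt{P}$. If $z'\in[z,z_{r}]$ and $k\in\overline{\DD}_{a}\setminus[z',z_{r}]$, then $P(z',k)\notin[0,\infty)$, and we take $\Im\lambda(z',k)>0$. When $z'$ runs along any other path issuing from $z_{r}$, we follow $\lambda(z',k)$ by continuity. These are the determinations used in \cite{CRW}. The symbol f.p.\ denotes Hadamard's finite part, recalled in Section \ref{sec-odd}.

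\begin{theorem}\label{odd}
Let $\alpha=1-2m$, $m\in\N$, let $u$ be a smooth solution of $(E_{\alpha})$, and let $z\in\DD_{a}$. Put
\begin{equation}\label{J-odd}
J(k)=-2\fp\int_{z_{r}}^{k}W_{\alpha}[u](z',k),\qquad k\in\CC_{a}\setminus\{z_{r}\},
\end{equation}
the path being an arc of $\CC_{a}$ that stays on one side of the horizontal line through $z$. Then
\begin{equation}\label{rep-odd}
u(z)=-\frac1{2\pi}\Im\,\fp\int_{\CC_{a}}\frac{P(z,k)^{m}J(k)}{\lambda(z,k)}\,dk+u(z_{r}),
\end{equation}
where the path begins and ends at $z_{r}$. For $m=0$, both integrals converge absolutely.
\end{theorem}

\begin{remark}\label{rem-corr}
The function (\ref{J-odd}) is the function $J$ of \cite[Theorem 1.3]{CRW}, and for $m=0$ the two theorems coincide. For $m\geq1$, the formula stated there has $P(z_{r},k)^{m}$ in place of $P(z,k)^{m}$. In that form it cannot be proved, because it fails for $u=x^{2}+(2m-2)y^{2}$, see Remark \ref{counter}. Theorem \ref{odd} is a corrected statement. (We refer throughout to the April 2015 text of \cite{CRW}, and have not compared it with later versions.)
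\end{remark}

These representations involve both $u_{t}$ and $u_{n}$. Since the form (\ref{defW}) is closed, the two are tied by the global relation
\begin{equation}\label{glob}
\int_{\CC_{a}}P(z,k)^{\alpha/2-1}\big((k-iy)u_{t}+ixu_{n}\big)\,ds=0,\qquad k,-\bar k\notin\overline{\DD}_{a}.
\end{equation}
By (\ref{princ}) there is a second relation, namely (\ref{glob}) written for the coefficient $2-\alpha$ and the function $x^{\alpha-1}u$. For even $\alpha$, the next result is \cite[Theorem 1.5]{CRW}, which uses the same two relations.

\begin{theorem}\label{DN}
Let $\alpha\in\R$ and let $u_{t}\in L^{2}(\CC_{a})$ be given.

{\rm (i)} If $\alpha<2$, at most one function $u_{n}\in L^{2}(\CC_{a})$ satisfies (\ref{glob}), and it is given by formula (\ref{un}) below.

{\rm (ii)} If $\alpha\geq2$, at most one function $u_{n}\in L^{2}(\CC_{a})$ satisfies the second relation, and it is given by (\ref{un}) and (\ref{v}). For $\alpha=2,4,\ldots$, relation (\ref{glob}) itself does not determine $u_{n}$.
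\end{theorem}

Several of our ingredients come from earlier work. The form (\ref{defW}), and the use of the second relation for positive $\alpha$, are taken from \cite{CRW}. Integration of integer and fractional order with respect to $x^{2}$ is a classical tool for $(E_{\alpha})$, see Erd\'elyi \cite{E}. For $\alpha=1$, Abel integrals over a horizontal segment appear in \cite[Section 2 and Appendix B]{LF}. The M\"obius map of Section \ref{sec-DN} amounts to bipolar coordinates, which Chaabi and Rigat \cite{CR} use to separate variables in $(E_{\alpha})$. The expansion of the resulting kernel is familiar from the Poisson transform on the hyperbolic disk \cite[Introduction]{H}. What we add is the identity (\ref{key}), the reading of the representations as Taylor expansions, and the reduction of (\ref{glob}) to a convolution.

Section \ref{sec-forms} establishes (\ref{key}). Theorems \ref{even} and \ref{odd} are deduced from it in Section \ref{sec-rep}. Section \ref{sec-DN}, which is independent of Section \ref{sec-rep}, contains the proof of Theorem \ref{DN}.

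\section{Closed differential forms and a recurrence relation}\label{sec-forms}
In the coordinates $\xi=x^{2}$ and $y$, we have $D=\partial_{\xi}$, and $(E_{\alpha})$ reads
\begin{equation}\label{eq-xi}
4\xi D^{2}u+2(1+\alpha)Du+u_{yy}=0.
\end{equation}
Applying $D$ gives the first principle in (\ref{princ}). With $q=k-iy$, we have $P=q^{2}-\xi$ and
\begin{equation}\label{W-xi}
W_{\alpha}[u]=P^{\alpha/2-1}\big(A[u]\,d\xi+B[u]\,dy\big),\quad
A[u]=qDu-\tfrac i2u_{y},\quad B[u]=qu_{y}+2i\xi Du.
\end{equation}
The recurrence $u\mapsto Du$ carries over to these forms, up to an exact term.

\begin{proposition}\label{prop}
Let $u$ solve $(E_{\alpha})$ and fix $k$. Where $P\neq0$, and for any local determination of $P^{\alpha/2}$, the form $W_{\alpha}[u]$ is closed and
\begin{equation}\label{key}
W_{\alpha+2}[Du]-\frac\alpha2\,W_{\alpha}[u]=d\big(P^{\alpha/2}A[u]\big).
\end{equation}
\end{proposition}

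\begin{proof}
We have $dP=-d\xi-2iq\,dy$, and
$$DA[u]=A[Du],\qquad 2iqA[u]=B[u]+2iP\,Du,\qquad \partial_{y}A[u]=B[Du]+i\alpha Du.$$
The first two identities follow from the definitions, and the third from (\ref{eq-xi}). Therefore
$$P^{\alpha/2}\,dA[u]=W_{\alpha+2}[Du]+i\alpha P^{\alpha/2}Du\,dy,\qquad
A[u]\,d(P^{\alpha/2})=-\frac\alpha2W_{\alpha}[u]-i\alpha P^{\alpha/2}Du\,dy,$$
and the sum of these is (\ref{key}). Since $DB[u]=B[Du]+2iDu$, the same identities give
$$D\big(P^{\alpha/2-1}B[u]\big)-\partial_{y}\big(P^{\alpha/2-1}A[u]\big)
=P^{\alpha/2-1}\big(i(2-\alpha)+2i(\alpha/2-1)\big)Du=0,$$
so $W_{\alpha}[u]$ is closed.
\end{proof}

\section{Representation by Taylor's formula}\label{sec-rep}
Fix $z=x+iy\in\DD_{a}$, and set
$$\xi=x^{2},\qquad R=x_{r}^{2},\qquad U(\tau)=u(\sqrt\tau+iy),\quad \xi\leq\tau\leq R.$$
Then $U^{(j)}(\tau)=D^{j}u(\sqrt\tau+iy)$, and Taylor's formula at $R$ is
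\begin{equation}\label{taylor}
u(z)-u(z_{r})=\sum_{j=1}^{m}\frac{U^{(j)}(R)}{j!}(\xi-R)^{j}-\frac1{m!}\int_{\xi}^{R}(\xi-\tau)^{m}U^{(m+1)}(\tau)\,d\tau.
\end{equation}
We show that (\ref{rep-even}) and (\ref{rep-odd}) are both this identity.

\subsection{Case of an even coefficient $\alpha=-2m$}
\begin{proof}[Proof of Theorem \ref{even}]
By (\ref{princ}), the function $h=D^{m}u$ is harmonic. For $k\in\DD_{a}$, integer powers of $P(\cdot,k)$ are smooth and single-valued on $\CC_{a}$, so the right-hand side of (\ref{key}) has zero integral over $\CC_{a}$. Using this for $u,Du,\ldots,D^{m-1}u$, we get
$$(-1)^{m}m!\int_{\CC_{a}}W_{-2m}[u]=\int_{\CC_{a}}W_{0}[h]
=\int_{\CC_{a}}\left(\frac{h_{z}(z')\,dz'}{k-z'}+\frac{h_{\bar z}(z')\,d\bar z'}{k+\bar z'}\right)=-2\pi i\,h_{z}(k).$$
The last step is Cauchy's formula: $h_{z}$ is holomorphic in $\DD_{a}$, and $h_{\bar z}(z')/(k+\bar z')$ is antiholomorphic there. Hence
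$$J(k)=2\pi i\,\frac{(-1)^{m}}{m!}\,h_{z}(k).$$
At $k=\sqrt\tau+iy$ we have $\Re h_{z}(k)=\sqrt\tau\,U^{(m+1)}(\tau)$, $P(z,k)=\tau-\xi$ and $dk=d\tau/(2\sqrt\tau)$. Thus
$$-\frac1\pi\Im\int_{(z,z_{r})}P(z,k)^{m}J(k)\,dk=-\frac1{m!}\int_{\xi}^{R}(\xi-\tau)^{m}U^{(m+1)}(\tau)\,d\tau,$$
and (\ref{rep-even}) is (\ref{taylor}).

To express $a_{r}$ by the boundary data, let $g_{j}=\partial_{z}D^{j}u$. The definition of $D$ and equation $(E_{\alpha+2j})$ give
$$D^{j+1}u=\frac{\Re g_{j}}{x},\qquad
g_{j+1}=\frac{\partial_{x}g_{j}}{2x}-\frac{\Re g_{j}}{2x^{2}},\qquad
\partial_{\bar z}g_{j}=-\frac{\alpha+2j}{2x}\Re g_{j}.$$
At a point $a+\zeta$ of $\CC_{a}$ we have $\partial_{t}=i\zeta\partial_{z}-i\bar\zeta\partial_{\bar z}$, whence $\partial_{x}=-i\bar\zeta\partial_{t}+(1+\bar\zeta^{2})\partial_{\bar z}$. Consequently, on $\CC_{a}$,
\begin{equation}\label{rec}
g_{0}=\frac{\bar\zeta}{2}(u_{n}-iu_{t}),\qquad
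g_{j+1}=-\frac{i\bar\zeta}{2x}\,\partial_{t}g_{j}-\frac{2+(\alpha+2j)(1+\bar\zeta^{2})}{4x^{2}}\Re g_{j}.
\end{equation}
Each step takes one tangential derivative. So $D^{j}u(z_{r})=\Re g_{j-1}(z_{r})/x_{r}$ involves only derivatives of $u_{t}$ and $u_{n}$ at $z_{r}$ of order at most $j-1$, as required.
\end{proof}

\subsection{Case of an odd coefficient $\alpha=1-2m$}\label{sec-odd}
Let $\varepsilon\geq0$ be a smooth regular parameter on an arc, vanishing at an endpoint. Call a function \emph{half-integral} at that endpoint if it is the product of a smooth function and an odd power of $\sqrt\varepsilon$. Its expansion in powers of $\sqrt\varepsilon$ then has no constant term, whichever parameter is used. Suppose that a form on the arc is the sum of an integrable form and of $dF$, with $F$ half-integral. The finite part of its integral is the constant term in the expansion of the integral truncated at $\varepsilon$. It is thus computed by omitting the value of $F$ at the singular endpoint.

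For example, write $W_{\alpha}[u]=(k-z')^{-m-1/2}w(z')\,dz'$ on the arc in (\ref{J-odd}). Then $m$ integrations by parts give
$$J(k)=2\sum_{j=0}^{m-1}c_{j}(k-z_{r})^{j-m+1/2}w^{(j)}(z_{r})+2c_{m-1}\int_{z_{r}}^{k}\frac{w^{(m)}(z')}{(k-z')^{1/2}}\,dz',$$
where $c_{j}=(-1)^{j}\Gamma(m-j-\frac12)/\Gamma(m+\frac12)$ and derivatives are taken with respect to $z'$ along the arc. This is the expression by which $J$ is defined in \cite{CRW}. We shall not need it.

\begin{proof}[Proof of Theorem \ref{odd}]
Now $h=D^{m}u$ solves $(E_{1})$. Applying (\ref{key}) $m$ times, we find
$$W_{\alpha}[u]=\gamma_{m}W_{1}[h]-d\sum_{j=1}^{m}\gamma_{j}\,\lambda^{2j-2m-1}A[D^{j-1}u],\qquad
\gamma_{j}=\frac{\Gamma(\frac12-m)}{\Gamma(\frac12-m+j)}.$$
The sum is half-integral at $z'=k$, so that
\begin{equation}\label{J-dec}
J(k)=\gamma_{m}H(k)-2\sum_{j=1}^{m}\gamma_{j}\big(\lambda^{2j-2m-1}A[D^{j-1}u]\big)(z_{r},k),\qquad
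H(k)=-2\int_{z_{r}}^{k}W_{1}[h].
\end{equation}

We first extend $J$ holomorphically to $\DD_{a}$. For the sum in (\ref{J-dec}) this is immediate. The form $W_{1}[h](\cdot,k)$ is closed and is $O(|z'-k|^{-1/2})$, so the arc defining $H(k)$ may be replaced by the segment $[z_{r},k]$. This defines $H$ on all of $\overline{\DD}_{a}$. Parametrizing the segment by $[0,1]$, we see by dominated convergence that $H$ is continuous there. For $k\in\DD_{a}$, apply Stokes' theorem in the disk slit along $[z_{r},k]$. The root $\lambda(\cdot,k)$ takes opposite values on the two sides of the slit, whence
$$H(k)=-\int_{\CC_{a}}W_{1}[h](z',k),$$
the circle being described from $z_{r}$. This is holomorphic in $k\in\DD_{a}$.

Next we shrink the contour in (\ref{rep-odd}) onto $[z,z_{r}]$. The integrand $\lambda(z,k)^{2m-1}J(k)$ is holomorphic in $\DD_{a}\setminus[z,z_{r}]$, and is $O(|k-z|^{-1/2})$ at $z$. At $k=\sqrt\tau+iy$, the root $\lambda(z,k)$ has the limit $\sqrt{\tau-\xi}$ from above and $-\sqrt{\tau-\xi}$ from below. Apply Cauchy's theorem in this slit disk, with the set $|k-z_{r}|\leq\varepsilon$ removed. The two small arcs do not contribute to the finite part. Indeed, $H$ is bounded, and the other terms of the integrand have, on each side of the slit, primitives which are series in odd powers of $(k-z_{r})^{1/2}$. The integral term of (\ref{rep-odd}) therefore equals
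\begin{equation}\label{shrunk}
\frac1\pi\fp\int_{\xi}^{R}(\tau-\xi)^{m-1/2}S(\tau)\,d\tau,\qquad
S(\tau)=\frac{\Im J(\sqrt\tau+iy)}{2\sqrt\tau}.
\end{equation}

Finally we compute $S$. For $k=\sqrt\tau+iy$ and $z'=\sqrt\eta+iy$ with $\tau<\eta\leq R$, we have $\lambda(z',k)=i\sqrt{\eta-\tau}$ and $\Re A[D^{j-1}u]=\sqrt\tau\,U^{(j)}(\eta)$. So (\ref{J-dec}) and (\ref{W-xi}) give
\begin{equation}\label{S}
S(\tau)=\sum_{j=1}^{m}(-1)^{m-j}\gamma_{j}U^{(j)}(R)(R-\tau)^{j-m-1/2}
-\gamma_{m}\int_{\tau}^{R}\frac{U^{(m+1)}(\eta)}{\sqrt{\eta-\tau}}\,d\eta.
\end{equation}
For $0\leq j\leq m$, Euler's beta integral, after $m-j$ integrations by parts, yields
\begin{align*}
\fp\int_{\xi}^{\eta}(\tau-\xi)^{m-1/2}(\eta-\tau)^{j-m-1/2}\,d\tau
&=\frac{\Gamma(m+\frac12)\Gamma(j-m+\frac12)}{j!}(\eta-\xi)^{j}\\
&=\frac{(-1)^{m}\pi}{\gamma_{j}\,j!}(\eta-\xi)^{j}.
\end{align*}
Insert (\ref{S}) into (\ref{shrunk}). Use the last formula with $\eta=R$ for the terms of the sum, and with $j=m$, after Fubini's theorem, for the integral term. The result is the right-hand side of (\ref{taylor}), which proves (\ref{rep-odd}).
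\end{proof}

\begin{remark}\label{counter}
Let $m\geq1$ and $u=x^{2}+(2m-2)y^{2}$, which solves $(E_{1-2m})$. Here $U'=1$, and (\ref{S}) reduces to $S(\tau)=(-1)^{m-1}\gamma_{1}(R-\tau)^{1/2-m}$, with $\gamma_{1}=2/(1-2m)$. If $P(z,k)^{m}$ is replaced by $P(z_{r},k)^{m}$ in (\ref{rep-odd}), the same deformation of the contour turns the integral term into
$$\frac1\pi\int_{\xi}^{R}\frac{(\tau-R)^{m}S(\tau)}{\sqrt{\tau-\xi}}\,d\tau
=-\frac{\gamma_{1}}{\pi}\int_{\xi}^{R}\sqrt{\frac{R-\tau}{\tau-\xi}}\,d\tau=\frac{\xi-R}{1-2m},$$
whereas $u(z)-u(z_{r})=\xi-R$. This proves the claim of Remark \ref{rem-corr}. The argument in \cite{CRW} discards, as $k\to\infty$, the polar parts at the branch points $z$ and $-\bar z$. On the two-sheeted surface such terms need not vanish at infinity, as the function $(k+\bar z)/\lambda(z,k)$ shows.
\end{remark}

\section{The Dirichlet--Neumann map for a real coefficient $\alpha$}\label{sec-DN}
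We use the global relation only at the points $k=i\kappa$, $\kappa\in\R$, which are admissible because $a>1$. There $P(z,k)=-|z-i\kappa|^{2}$, and after division by a nonzero constant (\ref{glob}) becomes
\begin{equation}\label{glob-im}
\int_{\CC_{a}}|z-i\kappa|^{\alpha-2}\,xu_{n}\,ds=\int_{\CC_{a}}|z-i\kappa|^{\alpha-2}(y-\kappa)u_{t}\,ds,\qquad\kappa\in\R.
\end{equation}
We choose a coordinate in which $\CC_{a}$ and the imaginary axis are concentric circles. Let
$$c=\sqrt{a^{2}-1},\qquad\rho=a-c\in(0,1),\qquad M(w)=c\,\frac{1+w}{1-w}.$$
Since $1-\rho^{2}=2c\rho$ and $1+\rho^{2}=2a\rho$, we have $M(\pm\rho)=a\pm1$. As $M$ has real coefficients, $\CC_{a}$ and the imaginary axis are parametrized by
$$z=M(\rho e^{i\theta}),\quad0\leq\theta<2\pi,\qquad
i\kappa=M(e^{i\psi})=ic\cot(\psi/2),\quad0<\psi<2\pi.$$
From $x=2c^{2}\rho/|1-\rho e^{i\theta}|^{2}$ and $M(w)-M(w')=2c(w-w')/((1-w)(1-w'))$, we obtain
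\begin{equation}\label{moeb}
ds=\frac xc\,d\theta,\qquad
|z-i\kappa|^{2}=\frac{x\,|1-\rho e^{i(\psi-\theta)}|^{2}}{2\rho\sin^{2}(\psi/2)}.
\end{equation}
Functions on $\CC_{a}$ are now regarded as functions of $\theta$, and $\widehat f(l)=\frac1{2\pi}\int_{0}^{2\pi}f(\theta)e^{-il\theta}d\theta$.

\subsection{Case of a coefficient $\alpha<2$}
\begin{proof}[Proof of Theorem \ref{DN} (i)]
Let $K(\theta)=|1-\rho e^{i\theta}|^{\alpha-2}$, and define from the Dirichlet data
$$G(\psi)=\frac1{2\pi}\int_{0}^{2\pi}K(\psi-\theta)\,x^{\alpha/2}\big(y-c\cot(\psi/2)\big)u_{t}\,d\theta,\qquad0<\psi<2\pi.$$
Substitute (\ref{moeb}) into (\ref{glob-im}) and cancel the factors that do not depend on $\theta$. This gives
\begin{equation}\label{conv}
\frac1{2\pi}\int_{0}^{2\pi}K(\psi-\theta)f(\theta)\,d\theta=G(\psi),\qquad f=x^{1+\alpha/2}u_{n}\in L^{2}(0,2\pi).
\end{equation}
In particular $G$ is bounded, and $\widehat K(l)\widehat f(l)=\widehat G(l)$ for all $l\in\Z$. Put $\mu=1-\alpha/2>0$. The binomial series $(1-w)^{-\mu}=\sum_{j\geq0}b_{j}w^{j}$ has positive coefficients $b_{j}=\Gamma(\mu+j)/(\Gamma(\mu)\,j!)$. Multiplying it by its conjugate at $w=\rho e^{i\theta}$, we find
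$$\widehat K(l)=\sum_{j\geq0}b_{j}\,b_{j+|l|}\,\rho^{2j+|l|}>0,\qquad l\in\Z.$$
Hence every Fourier coefficient of $f$ is determined, and
\begin{equation}\label{un}
u_{n}=x^{-1-\alpha/2}\sum_{l\in\Z}\frac{\widehat G(l)}{\widehat K(l)}\,e^{il\theta}.
\end{equation}
The series converges in $L^{2}$, since it is the Fourier series of $f$.
\end{proof}

\subsection{Case of a coefficient $\alpha\geq2$}
\begin{proof}[Proof of Theorem \ref{DN} (ii)]
The second relation is (\ref{glob}) for the coefficient $2-\alpha$ and the boundary data of $v=x^{\alpha-1}u$, which are
\begin{equation}\label{v}
v_{t}=x^{\alpha-1}u_{t}-(\alpha-1)x^{\alpha-2}y\,u,\qquad
v_{n}=x^{\alpha-1}u_{n}+(\alpha-1)x^{\alpha-2}(x-a)\,u.
\end{equation}
Here $u$ is a primitive of $u_{t}$ on $\CC_{a}$. The choice of the additive constant does not affect the relation, because $x^{\alpha-1}$ solves $(E_{2-\alpha})$ and so satisfies it. Thus $v_{t}\in L^{2}(\CC_{a})$ is known. Since $2-\alpha<2$, part (i) shows that $v_{n}$ is unique and computes it. The second formula in (\ref{v}) then gives $u_{n}$.

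If $\alpha=2(m+1)$ with $m\in\N$, the kernel $P(z,k)^{m}$ in (\ref{glob}) is a polynomial in $k$. That relation then imposes only finitely many linear conditions on $u_{n}\in L^{2}(\CC_{a})$, and cannot determine it.
\end{proof}

\end{document}
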